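# Global weak solutions and a sharp uniqueness criterion for an unregularized Cahn–Hilliard model of viscoelasticity at large strains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Eulerian Cahn–Hilliard model for an incompressible viscoelastic material in two and three dimensions, with or without inertia. The transport equation for the deformation gradient is kept exact, and no regularizing term is added. For stored energies $f(\phi)k(|F|)$ with $k$ convex, we show that the weak solution theory is governed by the growth condition $rk'(r)\le Ck(r)$. If it holds, a weak solution obeying the energy inequality coincides with the smooth solution whenever the latter exists. If it fails, as it does for the exponential energies of soft tissue mechanics, then every smooth initial datum has a weak solution obeying the energy inequality on any prescribed time interval. Unless the datum is in mechanical equilibrium, it has uncountably many. The construction uses thin shear layers which carry a prescribed stress at an arbitrarily small cost in energy.

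## 1 Introduction

Cahn–Hilliard equations coupled to finite viscoelasticity describe phase separation in soft matter and in living tissue. In Eulerian variables the deformation gradient $F$ solves a transport equation with no smoothing effect, and the energy bounds the elastic stress at best in $L^1$. For this reason, existence theories for large data usually modify the equations.

Agosti, Colli, Garcke and Rocca [1, 2] add diffusion to the transport equation. In [2] the diffusion is of Allen–Cahn type and is paired with a term $|\nabla F|^2$ in the energy. This gives global weak solutions in three dimensions for phase-dependent energies of polynomial growth, but $F$ is then no longer the gradient of the motion. Other approaches use multipolar viscosity [24], second gradients [23], strong stress relaxation [7, 22], or a weaker notion of solution [3]. For the unmodified neo-Hookean system, global solutions are known near equilibrium [18, 21], and the preprint [19] announces large-data solutions in the plane.

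Two basic questions concern the unmodified model. Does it have global weak solutions obeying the energy inequality? Does that inequality single out the smooth solution, as it does for the Navier–Stokes equations? We consider the system

$$
\begin{cases}
\varrho\,(\partial_t v+\operatorname{div}(v\otimes v))-\nu\Delta v+\nabla s=\operatorname{div}\Sigma,\qquad \operatorname{div}v=0,\\[2pt]
\partial_tF+(v\cdot\nabla)F=(\nabla v)F,\\[2pt]
\partial_t\phi+v\cdot\nabla\phi=\Delta\mu,\qquad \mu=\psi'(\phi)-\Delta\phi+f'(\phi)W(F),
\end{cases}\tag{1.1}
$$

where

$$
W(F)=k(|F|),\qquad S(F)=\partial_FW(F)F^T=\frac{k'(|F|)}{|F|}FF^T,\qquad \Sigma=f(\phi)S(F)-\nabla\phi\otimes\nabla\phi .
$$

Here $v$ is the velocity, $s$ the pressure, $\phi$ the phase field and $\mu$ the chemical potential. For $\varrho=0$ this is the model of [2, Section 3] with unit mobility, stored energy $f(\phi)W(F)$, and both regularization parameters set to zero. For $\varrho=1$ it includes inertia.

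The decisive condition is

$$
\sup_{r\ge1}\frac{r\,k'(r)}{k(r)}<\infty. \tag{D}
$$

It says that the stress is bounded by the energy, and is Ball's condition $|\partial_FW\,F^T|\le C(1+W)$ from [5]. It holds for neo-Hookean and power-law materials. It fails for the Fung–Demiray energy $k(r)=e^{cr^2}$, a standard model of soft tissue [11, 15].

Our contributions are the following.

- When (D) fails, (1.1) has global weak solutions obeying the energy inequality, for arbitrarily large smooth data and in three dimensions.
- When (D) fails, these solutions are non-unique from every smooth datum that is not in mechanical equilibrium. No external force is used.
- When (D) holds, weak–strong uniqueness holds. Thus (D) is the exact dividing line.

To our knowledge both the existence and the non-uniqueness statements are new. For comparison, the non-unique Leray solutions of the Navier–Stokes equations in [4] are driven by a singular force, and those of [6] lie outside the Leray class.

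The mechanism is as follows. A layer of volume fraction $\theta$, sheared until $|F|=N$, carries a mean tension $\theta Nk'(N)$ parallel to the layer. It stores energy $\theta k(N)$, and creating it dissipates an amount of order $\theta N^2$. If (D) fails, the tension can be kept fixed while both costs tend to zero.

We insert such layers by convex integration in the sense of De Lellis and Székelyhidi [10]. Stresses that oscillate only transversally to their own direction go back to the Mikado flows of [9], and concentration as a way to control viscosity goes back to [6]. Perturbing a frozen-in field by volume-preserving diffeomorphisms is an idea used for ideal magnetohydrodynamics in [13, 16]. Non-uniqueness for hyperviscous Oldroyd-type models is studied in [20]. The uniqueness proof is a relative energy argument [8], with the splitting into bounded and large values used in [14].

We work with periodic boundary conditions, smooth data and a nondegenerate modulus $f$. We do not prove global existence when (D) holds.

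Section 2 fixes notation. Section 3 states the assumptions and results. Section 4 contains the construction, Section 5 the uniqueness proof, and Section 6 some concluding remarks.

## 2 Notation

Let $\Omega=\mathbb R^d/\mathbb Z^d$, let $T>0$ be arbitrary, and put $\Omega_T=\Omega\times(0,T)$. We write $\|\cdot\|_m$ for the norm of $L^m(\Omega)$. An integral without a domain is taken over $\Omega$.

We use $(\nabla v)_{ij}=\partial_jv_i$, the Frobenius product and norm, and $\operatorname{dev}A=A-\frac1d(\operatorname{tr}A)I$. Note that $\det F=1$ implies $|F|\ge\sqrt d$. A dot denotes the material derivative along the velocity under consideration.

For a vector field $y$ with zero mean, set

$$\mathcal Ry=\nabla\Delta^{-1}y+(\nabla\Delta^{-1}y)^T.$$

The operator $\mathcal R$ is compact on $L^2(\Omega)$, and $\operatorname{div}\mathcal Ry-y$ is a gradient.

## 3 The model and the main results

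We make the following assumptions.

- **A0** $d\in\{2,3\}$, $\nu>0$ and $\varrho\in\{0,1\}$.
- **A1** $k\in C^\infty([1,\infty))$ is nondecreasing and convex, and $k(r)\ge cr^p$ for some $c>0$ and $p\ge2$.
- **A2** $f\in C^\infty(\mathbb R)$ is bounded together with its derivatives, and $f\ge f_0>0$.
- **A3** $\psi$ is a polynomial of degree four with positive leading coefficient.
- **A4** The data $F_0,\phi_0$ are smooth and $\det F_0=1$. If $\varrho=1$, a smooth solenoidal $v_0$ with zero mean is also given.

**Remark 3.1.** Under **A1**, condition (D) is equivalent to the doubling property $k(2r)\le Ck(r)$. Its failure does not require fast growth.

Let $\varsigma$ be smooth and nondecreasing, with $\varsigma=0$ on $(-\infty,0]$ and $\varsigma=1$ on $[1,\infty)$. Put $r_j=2^{j^2}$ and

$$k(1)=\tfrac12,\qquad k'(r)=r+\sum_{j\ge j_0}j\,r_j\,\varsigma(r-r_j).$$

At $N=r_j+1$ we have $Nk'(N)\ge jr_j^2$ and $k(N)\le Cr_j^2$, so (D) fails. On the other hand, $k'(r)\le Cr\sqrt{\log(1+r)}$, and $k$ is neo-Hookean for $r\le r_{j_0}$. Such energies satisfy the growth assumptions of [2].

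Define the energy and the energy balance by

$$
\mathcal E=\int\Big(\frac\varrho2|v|^2+\frac12|\nabla\phi|^2+\psi(\phi)+f(\phi)W(F)\Big),\qquad
\mathcal G(t)=\mathcal E(t)+\int_0^t\big(\nu\|\nabla v\|_2^2+\|\nabla\mu\|_2^2\big).
$$

**Definition 3.1.** A quadruple $U=(v,F,\phi,\mu)$ is a *weak solution* if $v$ has zero mean, $\det F=1$ a.e.,

$$
v,\mu\in L^2(0,T;H^1),\quad \varrho v\in L^\infty(0,T;L^2),\quad \phi\in L^\infty(0,T;H^1),
$$
$$
W(F)\in L^\infty(0,T;L^1),\quad S(F)\in L^1(\Omega_T),
$$

and (1.1), with the initial conditions, holds in the sense of distributions. The momentum equation is tested with solenoidal fields. The solution is *admissible* if $\mathcal G(t)\le\mathcal G(0)$ for a.e. $t$, where $\mathcal G(0)$ is the energy of the data.

The data are *in mechanical equilibrium* if $\varrho v_0=0$ and $\operatorname{div}\Sigma|_{t=0}$ is a gradient.

**Theorem 3.1.** *Assume **A0**–**A4**, and suppose that (D) fails. For every $T>0$ there is an admissible weak solution of (1.1) with*

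$$
\begin{gathered}
v\in C(\overline{\Omega_T})\cap C([0,T];W^{1,p}),\qquad F\in C([0,T];L^p),\qquad W(F)\in C([0,T];L^1),\\
\phi\in C([0,T];C^1(\Omega)),\qquad \mathcal G\in C^1([0,T]).
\end{gathered}\tag{3.1}
$$

*If the data are not in mechanical equilibrium, there are uncountably many such solutions, any two of which differ on every interval $[0,t]$. They can be chosen so that $\mathcal G$ is strictly decreasing near $t=0$.*

**Theorem 3.2.** *Assume **A0**–**A4** and (D). If (1.1) has a smooth solution on $[0,T]$, then every admissible weak solution with the same data coincides with it.*

For the Fung–Demiray energy, $p$ in (3.1) may be any finite number. Uniqueness therefore fails although the velocity is Hölder continuous with exponent as close to one as we please.

Theorem 3.1 follows from a more precise statement. A *motion* is a smooth quadruple $U$ which has zero mean velocity and satisfies all the equations and initial conditions of (1.1), except possibly the momentum balance. When $\mathcal G$ and $\tilde{\mathcal G}$ are $C^1$, put

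$$
\begin{aligned}
D(U,\tilde U)(t)={}&\|v-\tilde v\|_\infty+\|\nabla(v-\tilde v)\|_p+\|F-\tilde F\|_p\\
&+\|W(F)-W(\tilde F)\|_1+\|\phi-\tilde\phi\|_{C^1}+|\mathcal G'-\tilde{\mathcal G}'| .
\end{aligned}
$$

**Theorem 3.3.** *Assume **A0**–**A4**, and suppose that (D) fails. Let $\bar U$ be any motion, and let $\varepsilon$ be a positive continuous function on $(0,T]$. Then there is a weak solution $U$ with the same data and with the regularity (3.1), such that $D(U,\bar U)(t)\le\varepsilon(t)$ for all $t\in(0,T]$.*

### 3.1 Preliminary lemmas

Let $E_t$ be the kernel of $e^{-t\Delta^2}$ on $\Omega$. For $0<t\le T$,

$$\|\nabla^jE_t\|_1\le C_jt^{-j/4},\qquad \|\nabla^jE_t\|_2\le C_jt^{-j/4-d/8}.$$

**Lemma 3.1.** *Every smooth solenoidal field $v$ with zero mean, satisfying $v(0)=v_0$ if $\varrho=1$, generates a unique motion on $[0,T]$. It satisfies*

$$
\mathcal G'=\int\big(\varrho\,v\cdot\partial_tv+\nu|\nabla v|^2+\Sigma:\nabla v\big).\tag{3.2}
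$$

**Proof.** The transport equation gives a smooth $F$ with $\det F=1$, and $\frac{D}{Dt}W(F)=S(F):\nabla v$. The equation for $\phi$ is semilinear parabolic. It has a unique smooth solution as long as $\phi$ stays bounded.

Test it with $\mu$ and use the identity $\int(\mu-f'(\phi)W)\,v\cdot\nabla\phi=\int\nabla\phi\otimes\nabla\phi:\nabla v$. This gives

$$
\frac{d}{dt}\int\Big(\frac12|\nabla\phi|^2+\psi(\phi)+f(\phi)W(F)\Big)+\|\nabla\mu\|_2^2=\int\Sigma:\nabla v,\tag{3.3}
$$

and hence (3.2). By Gronwall's lemma, $\phi$ is bounded in $H^1$, so $\psi'(\phi)$ is bounded in $L^2$. Since $\frac12+\frac d8<1$, Duhamel's formula then bounds $\phi$ in $L^\infty$. ∎

The next lemma shows that the phase field hardly reacts to fast oscillations of the stored energy.

**Lemma 3.2.** *Let $U$ be a motion. There are constants $C,\ell_0>0$, depending on $U$, with the following property. Let $\tilde U$ be a motion with the same data, write $W(\tilde F)-W(F)=Y_0+\operatorname{div}Y_1$ with $Y_0,Y_1$ smooth, and set*

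$$
\ell=\|\tilde v-v\|_{L^\infty(\Omega_T)}+\|Y_0\|_{L^\infty(\Omega_T)}+\|Y_1\|_{L^\infty(\Omega_T)}^{1/2}\|\operatorname{div}Y_1\|_{L^\infty(\Omega_T)}^{1/2}.
$$

*If $\ell\le\ell_0$, then $\sup_t\|\tilde\phi-\phi\|_{C^1}\le C\ell$.*

**Proof.** The difference $\zeta=\tilde\phi-\phi$ vanishes initially and solves

$$
\begin{aligned}
\partial_t\zeta+\Delta^2\zeta={}&\Delta\big[\psi'(\tilde\phi)-\psi'(\phi)+(f'(\tilde\phi)-f'(\phi))W(F)+f'(\tilde\phi)(Y_0+\operatorname{div}Y_1)\big]\\
&-\operatorname{div}\big(v\zeta+(\tilde v-v)\tilde\phi\big).
\end{aligned}
$$

Suppose that $\|\zeta\|_{C^1}\le1$ up to time $t$. We estimate the term with $Y_1$ in two ways, directly and after an integration by parts:

$$
\big\|\Delta E_\sigma*(f'(\tilde\phi)\operatorname{div}Y_1)\big\|_{C^1}\le C\min\big\{\sigma^{-3/4}\|\operatorname{div}Y_1\|_\infty,\ \sigma^{-1}\|Y_1\|_\infty\big\}\le C\sigma^{-7/8}\ell .
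$$

Duhamel's formula yields

$$
\|\zeta(t)\|_{C^1}\le C\ell+C\int_0^t(t-\sigma)^{-3/4}\|\zeta(\sigma)\|_{C^1}\,d\sigma .
$$

Gronwall's inequality with a weakly singular kernel [17, Lemma 7.1.1] gives $\|\zeta(t)\|_{C^1}\le C\ell$. For small $\ell_0$, a continuity argument removes the provisional bound. ∎

## 4 Existence of global weak solutions

Throughout this section (D) fails. A *residual stress* of a motion is a smooth, symmetric, trace-free tensor $R$ for which the momentum equation holds with $\Sigma+R$ in place of $\Sigma$. Every motion has one, obtained by applying $\operatorname{dev}\mathcal R$ to the defect in that equation.

**Proposition 4.1.** *Let $U$ be a motion with residual stress $R\not\equiv0$, and let $\varepsilon$ be positive and continuous on $(0,T]$. There is a motion $\tilde U$, equal to $U$ near $t=0$, with a residual stress $\tilde R$, such that*

$$
\|\tilde R\|_{L^1(\Omega_T)}\le\tfrac9{10}\|R\|_{L^1(\Omega_T)},\qquad \|S(\tilde F)-S(F)\|_{L^1(\Omega_T)}\le\tfrac3{f_0}\|R\|_{L^1(\Omega_T)},\tag{4.1}
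$$

$$
D(U,\tilde U)(t)\le\varepsilon(t)\ \text{ on }(0,T],\qquad \|\tilde\mu-\mu\|_{L^2(0,T;H^1)}\le\varepsilon(T).\tag{4.2}
$$

The proof occupies Subsections 4.1–4.4. We choose, in this order, a cell size $\delta$, a strain level $N$ and a frequency $\lambda$. The level tends to infinity along a sequence for which

$$
\omega_N:=\frac{k(N)}{Nk'(N)}+\frac1N\longrightarrow0 .
$$

This is the only use of the failure of (D). Constants $C$ may depend on $U$, $R$ and $\delta$, but not on $N$ or $\lambda$. The symbol $O(\lambda^{-1})$ denotes a uniform bound whose constant may also depend on $N$.

### 4.1 Decomposition of the residual stress

Divide $[0,T]$ into intervals, and $\Omega$ into cubes, of size at most $\delta$. For an interval $[t_0,t_1]$, let $X(t,a)$ be the flow of $v$ with $X(t_0,a)=a$. Each cube $B$ defines a *cell*

$$Q=\{(t,X(t,a)):t\in[t_0,t_1],\ a\in B\}.$$

The cells partition $\Omega_T$ up to a null set.

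Let $R_Q$ and $f_Q$ be the values of $R$ and $f(\phi)$ at some point of $Q$. Let $\lambda_1\ge0$ be the largest eigenvalue of $R_Q$, with unit eigenvector $e$, and put $\alpha=\frac d{d-1}\lambda_1$. Since $R_Q$ is trace-free, $|R_Q|^2\le d(d-1)\lambda_1^2$. Therefore

$$
|R_Q-\alpha\operatorname{dev}(e\otimes e)|^2=|R_Q|^2-\tfrac d{d-1}\lambda_1^2\le\tfrac34|R_Q|^2,\qquad 0\le\alpha\le2|R_Q|.\tag{4.3}
$$

Choose a unit vector $\xi\perp e$. On $Q$ define

$$
\Xi=\xi\cdot X^{-1},\qquad n=\nabla\Xi,\qquad b=(\nabla X\,e)\circ X^{-1},\qquad \hat b=b/|b|,\qquad H=b\otimes F^Tn .
$$

Then $H\neq0$ and

$$
b\cdot n=0,\qquad \dot\Xi=0,\qquad \dot H=(\nabla v)H.\tag{4.4}
$$

The last identity holds because $\dot b=(\nabla v)b$ and $F^Tn$ is constant along trajectories.

Choose a smooth function $0\le\chi\le1$, compactly supported in the interior of $Q$, with $|Q\cap\{\chi\ne1\}|\le\delta|Q|$.

As $\delta\to0$, the differences $R-R_Q$, $f(\phi)-f_Q$ and $\hat b-e$ tend to zero uniformly. Since $\sqrt3/2<7/8$, (4.3) allows us to fix $\delta$ so that

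$$
\|R-f(\phi)\,\varsigma\operatorname{dev}(\hat b\otimes\hat b)\|_{L^1(\Omega_T)}\le\tfrac78\|R\|_{L^1(\Omega_T)},\qquad \sum_Q\alpha|Q|\le\tfrac52\|R\|_{L^1(\Omega_T)}.\tag{4.5}
$$

Here $\varsigma$ is any function such that, on each cell, $|\varsigma|\le\alpha/f_Q$, with $\varsigma=\alpha/f_Q$ where $\chi=1$. Cells with $\alpha=0$ are left untouched.

### 4.2 The shear layers

We work in one cell, with functions $h(t,x,z)$ that are $1$-periodic in an additional variable $z$. Write $\langle h\rangle$ for the mean in $z$, and set $h^\lambda(t,x)=h(t,x,\lambda\Xi(t,x))$. The dot is $\partial_t+v\cdot\nabla_x$ at fixed $z$.

**Amplitude.** Let $N>4\max|F|$, and let $\Gamma(t,x)$ be the positive root of $|F+\Gamma H|=N$. By the quadratic formula, $\Gamma$ is smooth and $|\Gamma|+|\dot\Gamma|\le CN$. Put $F^\sharp=F+\Gamma H$.

**Profile.** Set

$$\theta=\frac{\alpha}{f_QNk'(N)} .$$

By **A1**,

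$$\theta\big(k(N)+k'(N)+N^p\big)\le C\omega_N.\tag{4.6}$$

Take a smooth periodic function $0\le g\le1$ with $g=1$ on $[0,\theta]$, supported in the *layer* $[-\theta/N,\theta+\theta/N]+\mathbb Z$. Put $G=(g-\langle g\rangle)/(1-\langle g\rangle)$. Then $\langle G\rangle=0$ and $-C\theta\le G\le1$. Moreover, $G=1$ on $[0,\theta]$ and $|G|\le C\theta$ off the layer.

**Switching function.** The layer must be switched on slowly where $k$ is steep. Let $K:[0,1]\to[0,1]$ be the inverse of

$$
\kappa\longmapsto\frac\kappa2+\frac12\,\frac{k\big(\frac N2(1+\kappa)\big)-k(\frac N2)}{k(N)-k(\frac N2)},
$$

and put $\kappa=K(\chi)$. Differentiating, we obtain

$$
0\le K'(\chi)\le2,\qquad N\,k'\big(\tfrac N2(1+\kappa)\big)K'(\chi)\le4k(N).\tag{4.7}
$$

**Sheared state.** Define

$$
\gamma=\kappa\Gamma G,\qquad A=(I+\gamma\,b\otimes n)F=F+\gamma H=(1-\kappa G)F+\kappa G F^\sharp,
$$

$$
\tau=g\,\big(|A|k'(|A|)-|F|k'(|F|)\big).
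$$

Then $\det A=1$, and $\gamma$, $A-F$, $\tau$ vanish near the boundary of the cell.

**Lemma 4.1.** *For large $N$, the $z$-means of the five quantities*

$$
|A-F|^p,\quad |\dot\gamma|^p,\quad |W(A)-W(F)|,\quad \big|\tfrac D{Dt}(W(A)-W(F))\big|,\quad |S(A)-S(F)-\tau\,\hat b\otimes\hat b|
$$

*are bounded by $C\omega_N$, uniformly in $(t,x)$. Moreover,*

$$
\langle|\tau|\rangle\le\frac\alpha{f_Q}+C\omega_N,\qquad\text{and}\qquad \Big|\langle\tau\rangle-\frac\alpha{f_Q}\Big|\le C\omega_N\ \text{ where }\chi=1.\tag{4.8}
$$

**Proof.** Off the layer, $\tau=0$ and $|\gamma|+|\dot\gamma|\le C\theta N\le C\omega_N$. There all five quantities are bounded by $C\omega_N$.

On the layer, whose measure per period is at most $3\theta$, we have

$$
|\gamma|+|\dot\gamma|\le CN,\qquad |A|\le\tfrac N2(1+\kappa)\le N.\tag{4.9}
$$

The second bound follows from convexity of the norm where $G\ge0$, and from $|A-F|\le C\omega_N$ where $G<0$. Together with (4.6), this settles the first three quantities.

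For the fourth, write

$$\dot A=(1-\kappa G)\dot F+\dot\kappa G(F^\sharp-F)+\kappa G\dot F^\sharp .$$

Since $|F^\sharp|\equiv N$, we have $F^\sharp:\dot F^\sharp=0$. Hence

$$|A:\dot F^\sharp|=|(1-\kappa G)F:\dot F^\sharp|\le CN.$$

Also $|\kappa G|N\le|A|+2|F|\le C|A|$. It follows that $|A:\dot A|\le C|A|(1+N|\dot\kappa|)$. By (4.7), (4.9) and the monotonicity of $k'$,

$$
\big|\tfrac D{Dt}W(A)\big|\le Ck'(|A|)\big(1+NK'(\chi)\big)\le C\big(k'(N)+k(N)\big).
$$

We conclude by (4.6).

For the stress, $A=F+\gamma H$ gives $\big|AA^T-|A|^2\hat b\otimes\hat b\big|\le C|A|$. Thus

$$\big|S(A)-|A|k'(|A|)\,\hat b\otimes\hat b\big|\le Ck'(N).$$

The fifth quantity is therefore at most $Ck'(N)$ for $z\in[0,\theta]$. On the rest of the layer, which has measure $2\theta/N$, it is at most $CNk'(N)$. Its mean is again bounded by $C\omega_N$.

Finally, $|\tau|\le Nk'(N)$ everywhere. If $\chi=1$ and $z\in[0,\theta]$, then $A=F^\sharp$ and $|\tau-Nk'(N)|\le C$. The definition of $\theta$ now gives (4.8). ∎

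### 4.3 The perturbed motion

We realize $A^\lambda$, up to a small error, by an exactly incompressible motion. In the coordinates $(t,a)$ of a cell, let $c=\kappa\Gamma$, and let $G_2$ be periodic with $G_2''=G$. Put

$$
\Pi=\lambda^{-2}c(t,a)\,G_2(\lambda\xi\cdot a),\qquad Z=(\xi\cdot\nabla_a\Pi)\,e-(e\cdot\nabla_a\Pi)\,\xi .
$$

The field $Z(t,\cdot)$ is solenoidal and compactly supported in the cube. Let $\Psi(t,\cdot)$ be its time-one flow map, with $t$ frozen. This map preserves volume and equals the identity near the boundary of the cell.

Along an integral curve of $Z$, the variables $a$ and $z=\lambda\xi\cdot a$ satisfy

$$
a'=\lambda^{-1}c\,G_2'(z)\,e+\lambda^{-2}G_2(z)\big[(\xi\cdot\nabla c)e-(e\cdot\nabla c)\xi\big],\qquad z'=-\lambda^{-1}G_2(z)\,e\cdot\nabla c .
$$

The right-hand sides are smooth in $(t,a,z,\lambda^{-1})$. Consequently

$$
\Psi^{\pm1}(t,a)=a\pm\lambda^{-1}c\,G_2'(\lambda\xi\cdot a)\,e+\lambda^{-2}\Upsilon_\pm(t,a,\lambda\xi\cdot a,\lambda^{-1}),\tag{4.10}
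$$

where $\Upsilon_\pm$ is smooth and periodic in its third argument.

Smooth functions of $(t,a,\lambda\xi\cdot a,\lambda^{-1})$ can be differentiated in $t$ at no cost, and in $a$ at the cost of one factor $\lambda$. Composition with $\Psi^{\pm1}$ preserves this class of functions, and shifts both $a$ and $\lambda\xi\cdot a$ by $O(\lambda^{-1})$.

In each cell, let $\tilde v=v+u$ be the velocity of the flow $X\circ\Psi$. The field $u$ is smooth, solenoidal and compactly supported in the cells, so it has zero mean. Let $\tilde U$ be the motion generated by $\tilde v$. Then $\tilde F=F$ near the boundary of every cell, and inside a cell

$$
u\circ X=\nabla X\,\big(\partial_t\Psi\circ\Psi^{-1}\big),\qquad \tilde F\circ X=\nabla X\,\big[\big(\nabla\Psi\,F(t_0,\cdot)\big)\circ\Psi^{-1}\big].
$$

Inserting (4.10) gives

$$
|u|+|\dot u|=O(\lambda^{-1}),\qquad \nabla u=\dot\gamma^\lambda\,b\otimes n+O(\lambda^{-1}),\qquad \tilde F=A^\lambda+O(\lambda^{-1}).\tag{4.11}
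$$

By (4.4), $(\nabla v+\dot\gamma\,b\otimes n)A=\dot A$. Hence

$$
S(\tilde F):\nabla\tilde v=\big(\tfrac D{Dt}W(A)\big)^\lambda+O(\lambda^{-1}).\tag{4.12}
$$

### 4.4 Estimates for the perturbed motion

Call a quantity *small* if its supremum over $t$ tends to zero when first $\lambda\to\infty$ and then $N\to\infty$. For continuous $h$ compactly supported in the cells,

$$\int h^\lambda\,dx\to\int\langle h\rangle\,dx\qquad\text{uniformly in }t,$$

since the phase is linear in the coordinates $a$. By Lemma 4.1, (4.11) and (4.12), the following are small:

$$
\begin{gathered}
\|u\|_\infty,\qquad \|\nabla u\|_p,\qquad \|\tilde F-F\|_p,\qquad \|W(\tilde F)-W(F)\|_1,\\
\|S(\tilde F):\nabla\tilde v-S(F):\nabla v\|_1,\qquad \|S(\tilde F)-S(F)-\tau^\lambda\hat b\otimes\hat b\|_1 .
\end{gathered}\tag{4.13}
$$

With (4.5) and (4.8), this proves the second inequality in (4.1). It also gives $\limsup_{\lambda}\sup_t\|S(\tilde F)\|_1\le C$.

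**The phase field.** Let $y=W(A)-W(F)$, and let $y_1$ be the $z$-primitive of $y-\langle y\rangle$ with zero mean. Put

$$Y_1=\lambda^{-1}y_1^\lambda\,\frac n{|n|^2}.$$

Then $Y_1=O(\lambda^{-1})$, and $\operatorname{div}Y_1=y^\lambda-\langle y\rangle+O(\lambda^{-1})$ is bounded independently of $\lambda$. Thus

$$W(\tilde F)-W(F)=Y_0+\operatorname{div}Y_1,\qquad Y_0=\langle y\rangle+O(\lambda^{-1}).$$

Since $|\langle y\rangle|\le C\omega_N$, Lemma 3.2 shows that

$$\|\tilde\phi-\phi\|_{C^1}\ \text{ is small.}\tag{4.14}$$

**The residual stress.** Define

$$
\begin{aligned}
J&=\varrho\big(\dot u+(u\cdot\nabla)\tilde v\big),\\
P&=\operatorname{div}\big(f(\phi)(\tau^\lambda-\langle\tau\rangle)\,\hat b\otimes\hat b\big),\\
M&=\tilde\Sigma-\Sigma-f(\phi)\tau^\lambda\,\hat b\otimes\hat b .
\end{aligned}
$$

The fields $J$ and $P$ have zero mean. Subtracting the momentum equations shows that

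$$
\tilde R=\operatorname{dev}\Big[R-f(\phi)\langle\tau\rangle\,\hat b\otimes\hat b-M-\nu(\nabla u+\nabla u^T)+\mathcal R(J-P)\Big]
$$

is a residual stress of $\tilde U$. We estimate its terms in turn.

- By (4.5) and (4.8), the first two terms contribute at most $\frac78\|R\|_{L^1(\Omega_T)}+C\omega_N$.
- By (4.13) and (4.14), $\|M\|_1$ and $\|\nabla u\|_1$ are small.
- By (4.11), $J=O(\lambda^{-1})$.
- In $P$ the derivative of the fast variable drops out, because $\hat b\cdot n=0$. Hence $P=h^\lambda$, where $h$ is smooth, independent of $\lambda$, and $\langle h\rangle=0$. Thus $P$ is bounded and tends weakly to zero for each $t$. Compactness of $\mathcal R$ and dominated convergence give $\mathcal RP\to0$ in $L^1(\Omega_T)$.

This proves the first inequality in (4.1).

**The energy balance.** We compare (3.2) for the two motions. We have $\int v\cdot\partial_tv=\int v\cdot\dot v$, and likewise for $\tilde v$ with its own material derivative. The inertial terms therefore differ by

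$$\int(\varrho\,u\cdot\dot v+\tilde v\cdot J)=O(\lambda^{-1}).$$

The viscous, elastic and capillary terms differ by small amounts, by (4.13) and (4.14). Hence $|\tilde{\mathcal G}'-\mathcal G'|$ is small, and so is $D(U,\tilde U)$.

The two motions agree on an interval $[0,t_*]$, where $t_*>0$ depends only on the cut-offs $\chi$. As $\varepsilon$ is bounded below on $[t_*,T]$, the first part of (4.2) follows.

**The chemical potential.** The differences $\tilde{\mathcal G}-\mathcal G$, $\tilde{\mathcal E}-\mathcal E$ and $\|\nabla u\|_2$ are small. Therefore

$$\|\nabla\tilde\mu\|^2_{L^2(\Omega_T)}-\|\nabla\mu\|^2_{L^2(\Omega_T)}\ \text{ is small.}$$

By the formula for $\mu$, (4.13) and (4.14), the integral $\int(\tilde\mu-\mu)r$ is small for each fixed smooth $r$. We use this with $r=1$ and $r=\Delta\mu$. Since

$$
\|\nabla(\tilde\mu-\mu)\|_2^2=\|\nabla\tilde\mu\|_2^2-\|\nabla\mu\|_2^2+2\int(\tilde\mu-\mu)\Delta\mu,
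$$

Poincaré's inequality gives the second part of (4.2). Proposition 4.1 is proved. ∎

### 4.5 Passage to the limit

**Proof of Theorem 3.3.** We may assume $\varepsilon\le1$. Start from $U_0=\bar U$, and apply Proposition 4.1 repeatedly, with tolerance $2^{-q}\varepsilon$ at step $q\ge1$. If some residual stress vanishes, we stop.

Otherwise $R_q\to0$ geometrically in $L^1(\Omega_T)$. By (4.2), the sequences $v_q$, $F_q$, $W(F_q)$, $\phi_q$ and $\mathcal G_q$ are Cauchy in the spaces listed in (3.1), and $\mu_q$ is Cauchy in $L^2(0,T;H^1)$. By (4.1), $S(F_q)$ is Cauchy in $L^1(\Omega_T)$.

Let $(v,F,\phi,\mu)$ be the limit. Along a subsequence $F_q\to F$ a.e. Hence $\det F=1$, and the limits of $W(F_q)$ and $S(F_q)$ are $W(F)$ and $S(F)$.

Every term in the weak formulation converges, so the limit is a weak solution. The same strong convergences show that $\lim\mathcal G_q$ is its energy balance. Summing (4.2) gives $D(U,\bar U)\le\varepsilon$. ∎

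### 4.6 Solutions obeying the energy inequality

**Proof of Theorem 3.1.** Suppose that a motion $\bar U$ satisfies

$$
m(t):=\bar{\mathcal G}(0)-\bar{\mathcal G}(t)>0\qquad\text{for all }t\in(0,T].\tag{4.15}
$$

Apply Theorem 3.3 with $\varepsilon(t)\le\min\{t^2,\ T^{-1}\min_{[t,T]}m\}$. Then $\int_0^t\varepsilon\le m(t)$, so the resulting solution is admissible. Moreover,

$$v(t)=\bar v(t)+O(t^2)\qquad\text{uniformly on }\Omega.$$

If $\bar{\mathcal G}'<0$ for small $t>0$, we also require $\varepsilon<-\bar{\mathcal G}'$ there. This makes $\mathcal G$ strictly decreasing near $0$. It remains to find suitable motions.

*Case 1: $\varrho=1$ and $v_0\ne0$.* Take $\bar v=e^{-\sigma t}v_0$ with $\sigma\ge1$. Then $\bar F$ is bounded uniformly in $\sigma$. By (3.3), so is $\|\nabla\bar\phi\|_2$. Thus (3.2) gives

$$\bar{\mathcal G}'\le-\sigma e^{-2\sigma t}\|v_0\|_2^2+Ce^{-\sigma t},$$

and therefore

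$$m(t)\ge(1-e^{-\sigma t})\Big(\tfrac12\|v_0\|_2^2-\frac C\sigma\Big).$$

All large $\sigma$ are suitable. The corresponding solutions satisfy $v(t)=v_0-\sigma tv_0+O(t^2)$, so they differ on every interval $[0,t]$.

In the remaining cases $\varrho v_0=0$. Let $U^0$ be the motion generated by the zero velocity, and let $\varphi(t)$ be the solenoidal part of $\operatorname{div}\Sigma^0(t)$. Then

$$\int\Sigma^0(t):\nabla\varphi(t)=-\|\varphi(t)\|_2^2 .$$

*Case 2: $\varphi(0)\neq0$.* Choose $t_1\in(0,T)$ such that $\int\Sigma^0(t):\nabla\varphi(0)<0$ on $[0,t_1]$. Let $h\ge0$ be smooth and supported in $[0,t_1]$, with $h(t)=t$ near $0$. For $\bar v=\sigma h(t)\varphi(0)$, formula (3.2) reads

$$
\bar{\mathcal G}'=\sigma h\Big[\int\bar\Sigma:\nabla\varphi(0)+O(\sigma)\Big].\tag{4.16}
$$

As $\sigma\to0$, $\bar F\to F_0$ uniformly, and by Lemma 3.2, $\bar\Sigma\to\Sigma^0$ uniformly. The bracket is therefore negative on $[0,t_1]$ for all small $\sigma>0$, which gives (4.15). The solutions are distinguished by $v(t)=\sigma t\varphi(0)+O(t^2)$.

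*Case 3: $\varphi(0)=0$.* The data are in mechanical equilibrium, and only existence is claimed. Let $[0,t_0]$ be the maximal interval on which $\varphi=0$. On this interval $U^0$ is a smooth solution, so we may assume $t_0<T$.

Choose $t_i\downarrow t_0$ with $\varphi(t_i)\ne0$. Choose disjoint closed intervals $I_i\subset(t_0,T)$ around $t_i$ on which $\int\Sigma^0(t):\nabla\varphi(t_i)<0$. Take nonzero smooth functions $h_i\ge0$ supported in $I_i$, and set

$$\bar v=\sum_i\sigma_ih_i(t)\varphi(t_i).$$

On $I_i$, the difference $\bar\Sigma-\Sigma^0$ depends only on the terms with index at least $i$. If the numbers $\sigma_i>0$ are small and decay fast enough, then $\bar v$ is smooth and the bracket analogous to (4.16) is negative on every $I_i$. Hence $\bar{\mathcal G}(t)<\bar{\mathcal G}(t_0)$ for all $t>t_0$.

Apply Theorem 3.3 on $[t_0,T]$ as above, and join the resulting solution to $U^0$ at time $t_0$. ∎

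## 5 Weak–strong uniqueness

We use the renormalization theorem of DiPerna and Lions [12] in the following form. Let $v\in L^2(0,T;H^1)$ be solenoidal, and let $Z\in L^\infty(0,T;L^2)$ solve $\partial_tZ+v\cdot\nabla Z=h\in L^1(\Omega_T)$. Then, for every $C^1$ function $\beta$ with bounded derivative,

$$\partial_t\beta(Z)+\operatorname{div}(\beta(Z)v)=\beta'(Z):h,$$

with initial value $\beta(Z(0))$.

**Proof of Theorem 3.2.** Let $U^*$ be the smooth solution and $U$ an admissible weak solution. Put

$$u=v-v^*,\qquad \zeta=\phi-\phi^*,\qquad m=\mu-\mu^*.$$

A star marks a function evaluated at $U^*$. The dot now means $\partial_t+v^*\cdot\nabla$.

*Step 1: the relative energy.* Let $L=1+\max|F^*|$. Let $0\le\vartheta\le1$ be a smooth, compactly supported function with $\vartheta=1$ on $[0,L]$. Define

$$
W_\vartheta=\vartheta(|F|)W(F),\qquad S_\vartheta=\partial_FW_\vartheta\,F^T,\qquad Y=W_\vartheta-W^*,\qquad \beta=1-e^{-|F-F^*|^2},
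$$

$$
\mathcal N=\int\big(\varrho|u|^2+|\nabla\zeta|^2+\zeta^2+\beta+W-W_\vartheta\big).
$$

The functions $W_\vartheta$ and $S_\vartheta$ are bounded and Lipschitz in $F$. On $\{|F|>L\}$ we have $\beta\ge c>0$, and hence $W\le C(\beta+W-W_\vartheta)$ there. Using (D) for the second inequality, we get

$$
Y^2+|S_\vartheta-S^*|^2\le C\beta,\qquad \int|S-S_\vartheta|\le C\mathcal N.\tag{5.1}
$$

Set

$$\mathcal H=\mathcal E-\mathcal E^*-\int(\varrho\,v^*\cdot u+\mu^*\zeta+f^*Y).$$

Inserting the formula for $\mu^*$ gives

$$
\begin{aligned}
\mathcal H=\int\Big[&\tfrac\varrho2|u|^2+\tfrac12|\nabla\zeta|^2+\psi(\phi)-\psi^*-\psi'^*\zeta+f(\phi)(W-W_\vartheta)\\
&+(f(\phi)-f^*)Y+(f(\phi)-f^*-f'^*\zeta)W^*\Big].
\end{aligned}
$$

Since $\psi''$ is bounded below and $f\ge f_0$,

$$
\mathcal N\le C\mathcal H+C\int(\zeta^2+\beta).\tag{5.2}
$$

*Step 2: evolution of the linear part.* Write $\simeq$ for equality up to terms bounded by $C(\mathcal N+\mathcal N^{1/2}\|\nabla u\|_2)$. Note that $\|u\|_2\le C\|\nabla u\|_2$, because $u$ has zero mean.

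Test the differences of the equations for $v$, $\phi$ and $W_\vartheta$ with $v^*$, $\mu^*$ and $f^*$, respectively. The equation for $W_\vartheta$ comes from renormalization. By (5.1),

$$
\begin{aligned}
\frac d{dt}\int\varrho\,v^*\cdot u&\simeq\int\big[\varrho\,u\cdot\dot v^*-\nu\nabla u:\nabla v^*-(\Sigma-\Sigma^*):\nabla v^*\big],\\
\frac d{dt}\int\mu^*\zeta&\simeq\int\big[\zeta\dot\mu^*+\phi^*u\cdot\nabla\mu^*-\nabla m\cdot\nabla\mu^*\big],\\
\frac d{dt}\int f^*Y&\simeq\int\big[f'^*Y\dot\phi^*+W^*u\cdot\nabla f^*+f^*S^*:\nabla u+f^*(S_\vartheta-S^*):\nabla v^*\big].
\end{aligned}\tag{5.3}
$$

The momentum equation for $U^*$, tested with $u$, reads

$$
\int\big[\varrho\,u\cdot\dot v^*+\nu\nabla u:\nabla v^*+f^*S^*:\nabla u+\phi^*u\cdot\nabla\mu^*+W^*u\cdot\nabla f^*\big]=0 .
$$

Thus the terms containing $u$ on the right of (5.3) add up to $-2\nu\int\nabla u:\nabla v^*$.

Let $B=\nabla v^*+(\nabla v^*)^T$. By (5.1), the remaining stress terms satisfy

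$$
\int\big[f^*(S_\vartheta-S^*)-(\Sigma-\Sigma^*)\big]:\nabla v^*\simeq\int\big[\nabla\zeta\cdot B\nabla\phi^*-f'^*\zeta\,S^*:\nabla v^*\big].
$$

Differentiating the formula for $\mu^*$ along $v^*$ gives

$$
\dot\mu^*=-\Delta\dot\phi^*+\operatorname{div}(B\nabla\phi^*)+(\psi''^*+f''^*W^*)\dot\phi^*+f'^*S^*:\nabla v^* .
$$

Hence these stress terms, together with $\int(\zeta\dot\mu^*+f'^*Y\dot\phi^*)$, add up, in the sense of $\simeq$, to

$$
\int\Big[\nabla\zeta\cdot\nabla\dot\phi^*+\big((\psi''^*+f''^*W^*)\zeta+f'^*Y\big)\dot\phi^*\Big]\simeq\int m\,\dot\phi^*=-\int\nabla m\cdot\nabla\mu^* .
$$

The middle step is a Taylor expansion of the formula for $\mu$. Its cubic remainder is controlled by $\int|\zeta|^3\le C\|\zeta\|_{H^1}^2$, since $\zeta$ is bounded in $H^1$.

Altogether,

$$
\frac d{dt}\int(\varrho\,v^*\cdot u+\mu^*\zeta+f^*Y)\simeq-2\nu\int\nabla u:\nabla v^*-2\int\nabla m\cdot\nabla\mu^* .
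$$

We combine this with the energy inequality for $U$ and the energy equality for $U^*$. For a.e. $t$,

$$
\mathcal H(t)+\int_0^t\big(\nu\|\nabla u\|_2^2+\|\nabla m\|_2^2\big)\le C\int_0^t\big(\mathcal N+\mathcal N^{1/2}\|\nabla u\|_2\big).\tag{5.4}
$$

*Step 3: conclusion.* The difference $Z=F-F^*$ solves

$$\partial_tZ+v\cdot\nabla Z=(\nabla u)F+(\nabla v^*)Z-(u\cdot\nabla)F^* .$$

Viewed as a function of $Z$, $\beta$ satisfies $|\beta'||Z|\le C\beta$ and $|\beta'|(1+|Z|)\le C\beta^{1/2}$. Renormalize this equation, and test the equation for $\zeta$ with $\zeta$. We obtain

$$
\int(\zeta^2+\beta)(t)\le C\int_0^t\Big(\mathcal N+\mathcal N^{1/2}\big(\|\nabla u\|_2+\|\nabla m\|_2\big)\Big).\tag{5.5}
$$

By (5.2), (5.4), (5.5) and Young's inequality,

$$\mathcal N(t)+c\int_0^t\|\nabla u\|_2^2\le C\int_0^t\mathcal N .$$

Gronwall's lemma gives $\mathcal N=0$ and $u=0$. Hence $U=U^*$. ∎

**Remark 5.1.** For the Fung–Demiray energy, any gain of integrability restores uniqueness. Condition (D) was used only in the second inequality of (5.1).

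Suppose that $W(F)\in L^q(\Omega_T)$ for some $q>1$. Since $|S|\le CW\log(e+W)$, Jensen's inequality for the measure $W\,dx$ on $\{|F|>L\}$ gives

$$\int|S-S_\vartheta|\le C\mathcal N\log\big(e+\|W\|_q^q/\mathcal N\big).$$

The proof then closes with Osgood's lemma in place of Gronwall's. So, for this material, the class of admissible weak solutions lies exactly at the borderline of integrability.

## 6 Conclusion

For stored energies $f(\phi)k(|F|)$, the energy inequality selects the smooth solution of the unregularized model precisely when the stress is bounded by the energy. Beyond that condition, global admissible weak solutions exist in three dimensions for all smooth periodic data, with exact kinematics and $\det F=1$. They are also so numerous that any smooth motion satisfying the strict inequality (4.15) can be approximated by them.

For exponentially stiffening materials, a predictive theory therefore needs information beyond the energy inequality. Remark 5.1 gives one sufficient condition. The present argument does not decide whether admissible weak solutions exist globally under (D), in particular for the neo-Hookean energy. It also does not decide whether the regularized solutions of [2] converge to weak solutions of (1.1).
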